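# Exact bounds on dynamic scaling in spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutron spin echo (NSE) experiments find that spin correlations at the glass temperature $T_g$ decay as $t^{-x}$, with $x$ close to Ogielski's value $(d-2+\eta)/2z$. The interpretation of this agreement has rested on the scaling hypothesis and on an empirical independence of the wave vector $Q$. We derive inequalities that need neither. They hold at every temperature for Ising and Heisenberg spin glasses in any dimension, with dilution, anisotropy, damped precession and a non-percolating ferromagnetic bias. First, $x\le(d-2+\eta)/2z$, with equality exactly when one collective mode per correlation volume carries the relaxation, up to subpolynomial factors. Second, the NSE signal at every $Q$, the ac susceptibility and the local autocorrelation have the same decay exponent. Third, the static nonlinear magnetization in a field $H$ bounds the zero-field signal at times of order $H^{-2}$ from below, so that $x\le1/\delta$.

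---

A glass transition leaves hardly any trace in the equal-time structure, so the case for a sharp transition has to be made from the dynamics. The usual test measures a relaxation exponent and compares it with exponents from other experiments. The relation under test comes from a homogeneity hypothesis that is unproved for three-dimensional glasses. It is therefore hard to say what an agreement establishes, or which disagreements were possible.

Spin glasses provide a precise test of this kind. Ogielski [1] argued that the autocorrelation at $T_g$ decays as $t^{-x}$, with $x$ equal to

$$x_O=\frac{d-2+\eta}{2z}.\tag{1}$$

Pappas, Mezei, Ehlers, Manuel and Campbell [2] measured $x=0.116\pm0.007$ by NSE in Au$_{0.86}$Fe$_{0.14}$ and obtained $x_O=0.116\pm0.026$ from macroscopic susceptibilities. They identified the NSE signal with the autocorrelation because it hardly varied with $Q$, and they inferred from the agreement that the relaxation is homogeneous. Here we prove that $x\le x_O$ and find a necessary and sufficient condition for equality. We also prove that $x$ is independent of $Q$, and we bound it by a purely static measurement. We do not prove that a transition or critical exponents exist. Our inequalities hold without them, and their exponent forms hold whenever the exponents exist.

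Work since Ref. [2] has explored other fitting functions [3] and refined the static exponents [4]. For the infinite-range model, dynamical mean-field theory gives $x=1/2$ [5,6], and a finite-size scaling limit of the critical autocorrelation has recently been proved [7]. In finite dimensions, the rigorous results known to us concern relaxation times. They include $z\ge\gamma/\nu$ [8] and $z\ge2$ [9] for ferromagnets, and inequalities between times and lengths in glasses [10]. None of them gives Eq. (1) as a bound or controls the scattering function.

We set $k_B=1$, write $\langle\cdot\rangle$ for the equilibrium average in one sample, and use an overbar for the average over samples. For a real observable $X$ we define the smoothed autocorrelation

$$[X]_t=\frac1t\int_0^\infty dt'\,e^{-t'/t}\langle X(0)X(t')\rangle=\int\frac{\nu_X(d\omega)}{1+\omega^2t^2},\tag{2}$$

where $\nu_X\ge0$ is the power spectrum. Smoothing changes a power law with $x<1$ only by a constant factor. By Eq. (2), $[X]_t$ is a quadratic form in $X$, is nonincreasing in $t$, and obeys $0\le[X]_t\le\langle X^2\rangle$. For vector or complex $X$ we sum over real components. On a lattice of $N$ sites, the local autocorrelation and the scattering function are

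$$q(t)=\overline{[\mathbf S_0]_t},\qquad S(Q,t)=\frac1N\overline{\Big[\sum_ie^{iQ\cdot r_i}\mathbf S_i\Big]_t}.$$

By the fluctuation-dissipation theorem, $S(0,0)-S(0,t)$ is $T$ times the trace of the ac susceptibility at the imaginary frequency $i/t$.

Our model is a periodic piece of a $d$-dimensional Bravais lattice, each site being occupied independently with probability $c>0$. An occupied site carries an Ising or a classical Heisenberg spin of unit length, and $\mathbf S_i=0$ elsewhere. The energy is

$$\mathcal H=-\sum_{\{i,j\}}\mathbf S_i\cdot J_{ij}\mathbf S_j .$$

For Heisenberg spins the $J_{ij}$ are real $3\times3$ matrices, so anisotropic exchange is included. The couplings are independent, with translation-invariant laws. Beyond nearest neighbours each law is invariant under $J\to-J$, but range and strength are arbitrary.

A nearest-neighbour bond is *marked* with probability $\kappa<1$ and is then drawn from a law $P_1$. Otherwise it is drawn from a sign-symmetric law $P_0$. We require $P_1\le\rho P_0$ for some constant $\rho$. For example, the $\pm J$ model with a fraction $p\ge1/2$ of ferromagnetic bonds has $\kappa=2p-1$ and $\rho=2$.

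Marked bonds join the occupied sites into clusters $a$ of sizes $n_a$. Let $n_0$ be the size of the cluster at the origin, or zero if the origin is empty. We assume

$$\mathrm{Prob}(n_0\ge n)\le Be^{-bn}.\tag{3}$$

Throughout, $B$ and $b$ denote positive constants independent of $N$, $T$, $t$, $Q$ and the field. Equation (3) holds if $c$ is below the site percolation threshold, or if $\kappa$ is below the bond threshold [11]. The first case idealizes AuFe, where ferromagnetic clusters interact through couplings of either sign. Exponents will refer to $N\to\infty$, taken first, along a subsequence if necessary.

Ising spins flip at positive rates that obey detailed balance, depend only on the energy change and are at most $\Gamma/2$. Heisenberg spins obey the stochastic Landau-Lifshitz-Gilbert equation with damping $\alpha>0$. Its generator is $\mathcal L_0+\mathcal P$, where

$$\mathcal L_0f=\Gamma\sum_i\Big(\nabla_i^2f-\frac1T\nabla_i\mathcal H\cdot\nabla_if\Big),\qquad \mathcal Pf=\frac{\Gamma}{\alpha T}\sum_i(\mathbf S_i\times\nabla_i\mathcal H)\cdot\nabla_if .$$

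For Ising spins $\mathcal L_0$ is the flip generator, $\mathcal P=0$, and $\nabla_if$ means half the change of $f$ when spin $i$ flips. In both cases

$$\mathcal E(f)\equiv-\langle f\mathcal L_0f\rangle\le\Gamma\sum_i\langle|\nabla_if|^2\rangle,$$

with equality for Heisenberg spins. A superscript 0 will indicate the dynamics without precession. Since $\mathcal L_0$ is self-adjoint,

$$[X]^0_t=\langle X(1-t\mathcal L_0)^{-1}X\rangle=\sup_f\big\{2\langle Xf\rangle-\langle f^2\rangle-t\,\mathcal E(f)\big\}.\tag{4}$$

Precession changes this only by a bounded factor, by a standard sector-condition argument [12]. Integration by parts gives

$$\langle g\mathcal Pf\rangle=\frac\Gamma\alpha\sum_i\langle(\mathbf S_i\times\nabla_ig)\cdot\nabla_if\rangle .$$

With $D=1-t\mathcal L_0$, the operator $W=tD^{-1/2}\mathcal PD^{-1/2}$ is therefore antisymmetric, with norm at most $1/\alpha$. The symmetric part of $(D-t\mathcal P)^{-1}$ is $D^{-1/2}(1+W^TW)^{-1}D^{-1/2}$. Hence

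$$[X]^0_t/A\le[X]_t\le[X]^0_t,\tag{5}$$

where $A=1+\alpha^{-2}$ for Heisenberg spins and $A=1$ for Ising spins.

We begin with the scaling relation itself. Let $C(t)$ be the symmetric matrix, indexed by sites and spin components, for which $v^TC(t)v=[v\cdot\mathbf S]_t$. Let $G=C(0)$ be the static correlation matrix. Then $\chi(t)=G-C(t)$ is $T$ times the symmetric part of the response matrix at frequency $i/t$. With $\|\cdot\|$ the Frobenius norm, the dynamic spin glass susceptibility is

$$\chi_{SG}(t)=N^{-1}\overline{\|\chi(t)\|^2}.$$

For a block $\Lambda$ of $L^d$ sites, a subscript $\Lambda$ denotes the corresponding submatrix. Let $\lambda$ be the largest eigenvalue of $C_\Lambda(t)$, and define

$$R(L)=L^{-d}\,\overline{\|G_\Lambda\|},\qquad \phi=\overline{\lambda}\,\big/\,\overline{\mathrm{tr}\,C_\Lambda(t)}\le1 .$$

Here $R(L)$ is the sample average of the thermal rms overlap of two replicas in the block. The ratio $\phi$ is the fraction of the signal surviving at time $t$ that is carried by the strongest mode of the block.

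Our first result holds at any temperature. For any $L$ and $t$ such that $\chi_{SG}(t)\le\frac14L^dR(L)^2$,

$$\frac{R(L)}{2\sqrt\phi}\;\le\;q(t)\;\le\;\frac{R(L)}{\phi}.\tag{6}$$

To prove it, note that Eq. (2) gives $0\le C_\Lambda(t)\le G_\Lambda$ as matrices, so $\|C_\Lambda(t)\|\le\|G_\Lambda\|$. The Cauchy-Schwarz inequality and translation invariance give

$$\overline{\|\chi_\Lambda(t)\|}\le\big(L^d\chi_{SG}(t)\big)^{1/2}\le\tfrac12L^dR(L).$$

Applying the triangle inequality to $G_\Lambda=C_\Lambda+\chi_\Lambda$, we find

$$\tfrac12L^dR(L)\le\overline{\|C_\Lambda(t)\|}\le L^dR(L).\tag{7}$$

A positive semidefinite matrix satisfies $\lambda\le\|C_\Lambda\|\le(\lambda\,\mathrm{tr}\,C_\Lambda)^{1/2}$. We average this, use the Cauchy-Schwarz inequality on the right, and insert $\overline{\mathrm{tr}\,C_\Lambda}=L^dq(t)$. The result is

$$\phi\,q(t)\le L^{-d}\,\overline{\|C_\Lambda(t)\|}\le\sqrt\phi\,q(t).$$

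Together with Eq. (7) this gives Eq. (6). The proof uses only stationarity and translation invariance, so it also covers undamped Hamiltonian dynamics. It is a dynamic relative of the Buckingham-Gunton inequality [13]. Positivity was used in a different way to bound the autocorrelation exponent in phase ordering [14].

At $T_g$ we define $\eta<2$, $z$ and $x$ by

$$R(L)=L^{-(d-2+\eta)/2+o(1)},\qquad\chi_{SG}(t)=t^{(2-\eta)/z+o(1)},\qquad q(t)=t^{-x+o(1)}.$$

These are three separate definitions, and no scaling function is assumed. One often averages $\|G_\Lambda\|^2$ before taking the square root. By Hölder's inequality this gives the same $\eta$ whenever the Binder-type ratio $\overline{\|G_\Lambda\|^4}\big/\big(\overline{\|G_\Lambda\|^2}\big)^2$ stays bounded.

The smallest block allowed in Eq. (6) has side $\xi(t)=t^{1/z+o(1)}$, and $R(\xi(t))=t^{-x_O+o(1)}$. Since $\phi\le1$, Eq. (6) yields

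$$x\le x_O,\qquad t^{-2(x_O-x)-o(1)}\le\phi\le t^{-(x_O-x)+o(1)}.\tag{8}$$

Thus the relaxation can never be faster than Ogielski's law, and it follows that law if and only if $\phi=t^{-o(1)}$. In that case $\overline\lambda\ge\xi^{(d+2-\eta)/2-o(1)}$. No element of $C(t)$ exceeds 1 in modulus, so a mode with eigenvalue $\lambda$ involves at least $\lambda$ spin components. The dominant mode is therefore collective. Equality should not be expected in general: above six dimensions the mean-field values $x=1/2$, $z=4$ and $\eta=0$ give $x<x_O$.

A bound in the other direction comes from freezing the spins outside a block, as in the point-to-set construction [10]. Centre the block at the origin, draw the outer spins from equilibrium, and let the inner spins evolve without precession. The averaged, unsmoothed autocorrelation $q_L(t')$ of the central spin decreases to a static plateau $P(L)$. Define the integrated relaxation time

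$$\tau_L=\frac1{P(L)}\int_0^\infty\big(q_L(t')-P(L)\big)\,dt' .$$

Freezing preserves the Gibbs measure and removes nonnegative terms from $\mathcal E$, so it increases the supremum in Eq. (4). With Eq. (5), and bounding $e^{-t'/t}$ by 1, we obtain

$$q(t)\le P(L)\,(1+\tau_L/t)\quad\text{for every }L.\tag{9}$$

Suppose that the block has the same exponents as the bulk, that is, $P(L)=L^{-(d-2+\eta)/2+o(1)}$ and $\tau_L=L^{z+o(1)}$. Then Eqs. (6) and (9) force $q(t)=t^{-x_O+o(1)}$. Under these two assumptions, both the power law and its exponent are derived.

Neutrons measure $S(Q,t)$ rather than $q(t)$. For sign-symmetric couplings without precession, gauge symmetry makes the two equal, as is well known [15]. With a ferromagnetic bias they differ, and the sample of Ref. [2] is strongly biased. Our second result is that, for all $T$, $t$ and $Q$,

$$b\,q(t)\le S(Q,t)\le B\,q(t)\ln\frac{e}{q(t)}.\tag{10}$$

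Hence the NSE signal at every $Q$ and the ac susceptibility both decay with the exponent $x$ of Eq. (8). At $t=0$, Eq. (10) shows that the normalization $S(Q)$ stays between two positive constants.

By Eq. (5) it suffices to prove Eq. (10) without precession. Give each cluster an independent random sign $\epsilon_a$, and write $\epsilon_i=\epsilon_a$ for $i\in a$. The transformation

$$\mathbf S_i\to\epsilon_i\mathbf S_i,\qquad J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$$

preserves the energy and the dissipative dynamics. It also preserves the law of the couplings given the clusters, because bonds between different clusters are sign-symmetric. Averaging over the signs removes all cross terms between clusters:

$$S^0(Q,t)=\frac1N\overline{\sum_a\Big[\sum_{i\in a}e^{iQ\cdot r_i}\mathbf S_i\Big]^0_t}.\tag{11}$$

For the upper bound, the Cauchy-Schwarz inequality bounds the term of cluster $a$ by $n_a\sum_{i\in a}[\mathbf S_i]^0_t$. Since $[\mathbf S_i]^0_t\le1$, for any $K$ we have

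$$S^0(Q,t)\le\overline{n_0[\mathbf S_0]^0_t}\le Kq^0(t)+\overline{n_0\,\mathbf 1(n_0>K)} .$$

We take $K$ to be a large multiple of $\ln(e/q^0)$. By Eq. (3), the last term is then at most $Bq^0$.

For the lower bound we keep only clusters of size one in Eq. (11). The quantity $[\mathbf S_0]^0_t$ depends on the occupations and couplings, but not otherwise on the marks. Given the occupations and couplings, the bonds are unmarked independently, each with probability at least $\theta=(1-\kappa)/(1-\kappa+\kappa\rho)$. If $Z$ is the coordination number, it follows that $S^0(Q,t)\ge\theta^Zq^0(t)$. This proves Eq. (10). The lower bound did not use Eq. (3).

For the undiluted $\pm J$ model, $Q$ independence extends well beyond Eq. (3). Take independent random signs $\epsilon_i$ on all sites and put $\tilde J_{ij}=\epsilon_i\epsilon_jJ_{ij}$. Let $g_r$ be the conditional mean of $\epsilon_0\epsilon_r$ given $\tilde J$, and let $c_r(J)$ be the entry $C^0_{0r}(t)$ traced over components. Gauge covariance gives

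$$\overline{c_r(J)}=\overline{g_r\,c_r(\tilde J)}.$$

The information-percolation theorem [16] states that $\overline{g_r^2}$ is at most the probability that $0$ and $r$ are connected in bond percolation of density $(2p-1)^2$. Below the percolation threshold this probability decays exponentially [11]. Since $|c_r|\le1$, and $|\overline{c_r}|\le q^0$ by the Cauchy-Schwarz inequality,

$$|\overline{c_r}|\le\min\big\{q^0(t),\,Be^{-b|r|}\big\}.$$

Summing over $r$ gives Eq. (10) with the logarithm raised to the power $d$. On the cubic lattice, the numerical threshold $0.2488$ makes this valid for $1/2\le p<0.749$. That is most of the spin glass phase boundary, which ends at $p\approx0.768$ [17].

Equation (8) still contains a dynamic exponent. Our third result bounds the relaxation by the equilibrium equation of state alone. Apply a uniform field $H=Th$ along axis 1. Let $M=\sum_iS_i^1$, and let $m(h)$ be the averaged equilibrium magnetization per site. Its nonlinearity is measured by

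$$\Delta(h)=\frac2{h^2}\int_0^h\big(m'(0)h'-m(h')\big)\,dh'=\frac{\overline{\langle M^2\rangle}}N-\frac2{Nh^2}\overline{\ln\langle e^{hM}\rangle},$$

where the brackets refer to zero field. For every integer $K\ge1$ with $hK\le1/2$, we claim that

$$\Delta(h)\le2A\,S(0,t_h)+\tfrac25h^2\,\overline{n_0^3}+\overline{n_0\,\mathbf 1(n_0>K)},\qquad t_h=\frac3{4\Gamma Kh^2}.\tag{12}$$

For unbiased couplings we may take $K=1$, and the last term vanishes. In general we take $K$ to be a large multiple of $\ln(1/h)$, which makes the last two terms $O(h^2)$.

Suppose the critical isotherm is singular, $\Delta(h)=h^{2/\delta+o(1)}$ with $\delta>1$. Then Eqs. (10) and (12) give, for every $Q$,

$$S(Q,t)\ge t^{-1/\delta-o(1)},\qquad\text{so that}\qquad x\le1/\delta .\tag{13}$$

This excludes every integrable decay at $T_g$, including a pure stretched exponential, because such a decay gives $[X]_t=O(1/t)$. No hyperscaling is involved. Our class contains the infinite-range model, whose mean-field exponents $\delta=2$ and $x=1/2$ [5,6] attain the bound.

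To prove Eq. (12), fix a sample and its clusters, and put $M_a=\sum_{i\in a}S_i^1$. We introduce a noisy record of the spins, a device familiar from sampling theory [18]. Draw $\mathbf S$ from the zero-field Gibbs measure. Given $\mathbf S$, draw independent signs $y_a$ with means

$$u_a=hM_a\,\mathbf 1(n_a\le K),\qquad|u_a|\le\tfrac12 .$$

Let $\mathbb E$ denote the average over this construction, and put $\hat M_a=\mathbb E(M_a|y)$.

We first show that whatever the record reveals must relax slowly. For any function $g(y)$, put $f(\mathbf S)=\mathbb E(g|\mathbf S)$. This is affine in each $u_a$, with

$$\frac{\partial f}{\partial u_a}=\frac{\mathrm{Cov}(g,y_a|\mathbf S)}{1-u_a^2}.$$

For both kinds of spin, $|\nabla_if|\le h\,|\partial f/\partial u_a|$ if $i\in a$ and $n_a\le K$, while $\nabla_if=0$ in larger clusters. Given $\mathbf S$, the variables $(y_a-u_a)/\sqrt{1-u_a^2}$ are centred and orthonormal. Bessel's inequality therefore gives

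$$\sum_i|\nabla_if|^2\le\tfrac43Kh^2\,\mathrm{Var}(g|\mathbf S).$$

It follows that $\langle f^2\rangle+t_h\mathcal E(f)\le\mathbb Eg^2$. We insert this $f$ in Eq. (4), with $X=M_a$ and $g=\hat M_a$. Since $\langle M_af\rangle=\mathbb E\hat M_a^2$, we obtain

$$[M_a]^0_{t_h}\ge\mathbb E\hat M_a^2 .\tag{14}$$

The record $y$ is correlated, whereas the cluster signs produced by the gauge transformation are independent. We connect them by a sequential coupling of Marton's type [19]. Order the clusters, and let $v_a$ be the mean of $y_a$ given the earlier $y$'s. Given $y$, choose signs $\epsilon_a$ independently as follows. If $y_a=\mathrm{sgn}\,v_a$, put $\epsilon_a=-y_a$ with probability $|v_a|/(1+|v_a|)$. In all other cases put $\epsilon_a=y_a$.

Given the earlier $y$'s and $\epsilon$'s, each $\epsilon_a$ has mean zero. The $\epsilon_a$ are thus independent fair signs. The mean displacement is

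$$w_a\equiv\mathbb E(y_a-\epsilon_a|y)=\frac{2v_a}{1+|v_a|}\,\mathbf 1(y_a=\mathrm{sgn}\,v_a),$$

and so

$$\mathbb Ew_a^2=\mathbb E\frac{2v_a^2}{1+|v_a|}\le2\,\mathbb Ev_a^2 .\tag{15}$$

Now use the law of $\mathbf S$ given $\epsilon$ as a trial state in the Gibbs variational principle. With $I$ denoting mutual information, this gives

$$F\equiv\mathbb E\ln\big\langle e^{h\sum_a\epsilon_aM_a}\big\rangle\ge h\sum_a\mathbb E(\epsilon_aM_a)-I(\mathbf S;\epsilon).$$

The signs $\epsilon$ depend on $\mathbf S$ only through $y$. Therefore $I(\mathbf S;\epsilon)\le I(\mathbf S;y)$, and

$$\mathbb E(\epsilon_aM_a)=\mathbb E(u_aM_a)-\mathbb E(w_a\hat M_a).$$

A sign with mean $u$ has entropy $\ln2-\Psi(u)$, where

$$\Psi(u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)},\qquad\frac{u^2}2\le\Psi(u)\le\frac{u^2}2+\frac{u^4}5 .$$

The chain rule for entropy gives $I(\mathbf S;y)=\sum_a\mathbb E\big(\Psi(u_a)-\Psi(v_a)\big)$. By Eq. (15),

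$$h\,\mathbb E(w_a\hat M_a)\le\tfrac14\mathbb Ew_a^2+h^2\,\mathbb E\hat M_a^2\le\mathbb E\Psi(v_a)+h^2\,\mathbb E\hat M_a^2 .$$

The terms $\Psi(v_a)$ cancel. With Eq. (14) we are left with

$$F\ge\sum_{a:\,n_a\le K}\Big(\frac{h^2}2\langle M_a^2\rangle-\frac{h^4}5n_a^4\Big)-h^2\sum_a[M_a]^0_{t_h}.\tag{16}$$

Finally we average over samples. The gauge transformation behind Eq. (11) gives

$$\overline F=\overline{\ln\langle e^{hM}\rangle},\qquad\overline{\sum_a\langle M_a^2\rangle}=\overline{\langle M^2\rangle},\qquad\overline{\sum_a[M_a]^0_t}=\overline{[M]^0_t}\le NA\,S(0,t),$$

where the last step uses Eq. (5). For the omitted large clusters we use $\langle M_a^2\rangle\le n_a^2$. Substituting Eq. (16) into the definition of $\Delta$ then proves Eq. (12).

These bounds allow the data of Ref. [2] to be reread, provided that the macroscopic exponents used there are the $\eta$ and $z$ defined above. The observed $Q$ independence of the decay exponent is required by Eq. (10), even with strong ferromagnetic short-range order. The measured $x$ lies at the largest value that Eq. (8) permits.

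Combining the quoted errors gives $x_O-x\le0.027$ at one standard deviation. The lower bound on $\phi$ then falls no faster than $t^{-0.054}$, which is less than a factor of two over the four decades of the NSE window. This makes the inference of homogeneous relaxation quantitative. The signal cannot be divided among a rapidly growing number of comparable modes in each correlation volume.

The static bound is also satisfied. The quoted $\eta=0.23$ corresponds through hyperscaling to $1/\delta\approx0.26$. The three-dimensional Ising value $\eta\approx-0.39$ [4] would give $1/\delta\approx0.113$, at the edge of what the measured $x$ allows.

In summary, the comparison of neutron and susceptibility data in spin glasses can be made through exact inequalities, without the scaling hypothesis. The two probes share one decay exponent, and this exponent is at most both $1/\delta$ and Ogielski's value. Equality in Eq. (1) for a specific three-dimensional model remains unproved, and independent random signs are an idealization of the RKKY interaction. Within this setting, an observed equality has a definite meaning: the slow relaxation is collective on the scale of the correlation length.

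---

[1] A. T. Ogielski, Phys. Rev. B **32**, 7384 (1985).

[2] C. Pappas, F. Mezei, G. Ehlers, P. Manuel and I. A. Campbell, Phys. Rev. B **68**, 054431 (2003).

[3] R. M. Pickup, R. Cywinski, C. Pappas, B. Farago and P. Fouquet, arXiv:0902.4183.

[4] M. Baity-Jesi *et al.* (Janus Collaboration), Phys. Rev. B **88**, 224416 (2013).

[5] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

[6] G. Szamel, arXiv:2611.04078.

[7] OpenAI, *Functional universality of critical SK autocorrelations*, preprint, github.com/openai/math (2026).

[8] R. Abe and A. Hatano, Prog. Theor. Phys. **41**, 941 (1969); B. I. Halperin, Phys. Rev. B **8**, 4437 (1973).

[9] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908.

[10] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 5 and 6.

[12] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

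[13] M. J. Buckingham and J. D. Gunton, Phys. Rev. **178**, 848 (1969); M. E. Fisher, Phys. Rev. **180**, 594 (1969).

[14] C. Yeung, M. Rao and R. C. Desai, arXiv:cond-mat/9409108.

[15] For gauge methods in statics and dynamics see H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); Y. Ozeki, J. Phys. A **28**, 3645 (1995).

[16] E. Abbe and E. Boix-Adserà, arXiv:1806.03227, main theorem, applied to the binary symmetric channel. The bound was obtained independently by Y. Polyanskiy and Y. Wu.

[17] M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, Phys. Rev. B **76**, 184202 (2007).

[18] Y. Chen, S. Chewi, A. Salim and A. Wibisono, arXiv:2202.06386.

[19] K. Marton, Geom. Funct. Anal. **6**, 556 (1996).
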